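\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pline}{\mathbb P_{\mathrm{lines}}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\proofheading}[1]{\par\noindent{\normalfont\bfseries #1}\enspace\ignorespaces}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fil}{Fil}
\begin{document}
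\title[A CONE THEOREM FOR JET SPACES]{A Cone Theorem for Green--Griffiths Jet Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14C17, 14C20, 32Q45}

\begin{abstract}
We determine the nef thresholds of the Green--Griffiths jet spaces of
high order on every smooth projective variety that contains a rational
curve, in characteristic zero. At order $k$ the threshold is exactly
$(1+\nu/k)/\ell$, where $\ell$ is the least degree of a rational curve and
$\nu$ is the largest multiplicity of a branch of a rational curve of that
degree. Without rational curves the threshold is $O(1/k)$. The proof gives
a necessary and sufficient numerical condition for a point to lie on a
rational curve, with no hypothesis on the canonical class. We also
identify the limit of the Mori cones of the jet spaces. For varieties
without rational curves, we compute the volume of sufficiently twisted jet
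differentials in terms of the Gamma class.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The Miyaoka--Mori criterion~\cite{MM86} and Mori's cone
theorem~\cite{Mor82} find rational curves where the canonical class is
negative. They say nothing about a variety with nef canonical class.
Guo and Xie~\cite{GX26} recently proved the criterion without reduction
modulo $p$. They use the canonical class only to find a curve of negative
tautological degree in a space of jets of the affine cone. This suggests
taking the tautological class itself as the basic invariant. We show that,
on the intrinsic jet spaces of the variety, it detects every rational
curve, and that rational curves account exactly for its nef threshold at
high order.

Throughout, $X$ is a smooth projective variety of dimension $n\geq1$ over
an algebraically closed field $\Bbbk$ of characteristic zero. Fix an
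embedding $X\subset\PP^N$ defined by equations of degree at most $\delta$,
where $\delta\geq2$, and let $A$ be the hyperplane class. Let
$\pi_k:X_k\to X$ be the Green--Griffiths space of nonconstant $k$-jets
modulo scaling of the parameter, and let $H_k$ be its tautological
$\mathbb Q$-Cartier class. We omit $\pi_k^*$ from the notation. For an
ample real divisor $D$ on $X$, put
\[
 \theta_k(D)=\inf\{\theta\geq0\mid H_k+\theta D\text{ is nef}\}.
\]
Thus $\theta_1(D)$ is the least nonnegative twist that makes the cotangent
bundle nef. For an integral rational curve $R\subset X$, let $\nu(R)$ be the
largest multiplicity of a branch of $R$. It equals $1$ precisely when the
normalization $\PP^1\to X$ is unramified.

\begin{theorem}[The exact threshold]\label{thm:main}
Let $D$ be an ample real divisor on $X$.
\begin{enumerate}
\item[(i)] Suppose that $X$ contains a rational curve. Let $\ell$ be the
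least $D$-degree of such a curve, and let $\nu$ be the maximum of $\nu(R)$
over the rational curves with $D\cdot R=\ell$. Then
\[
 \theta_k(D)=\frac1\ell\Bigl(1+\frac\nu k\Bigr)
\]
for all sufficiently large $k$. For $D=A$, the equality holds whenever
$k\geq\max\{6\delta\ell,\,8\ell(\ell+1)\}$.
\item[(ii)] If $X$ contains no rational curve, then
$\theta_k(A)\leq6\delta/k$ for every $k\geq1$.
\end{enumerate}
\end{theorem}

There is also a criterion at each closed point $x\in X$. Define
\[
 \theta_k(A,x)=\max\Bigl\{0,\ \sup_\Gamma
 \frac{-H_k\cdot\Gamma}{A\cdot\Gamma}\Bigr\},
\]
where $\Gamma\subset X_k$ runs over the integral curves whose image in $X$
is a curve through $x$.

\begin{theorem}[A necessary and sufficient criterion]\label{thm:criterion}
A closed point $x\in X$ lies on a rational curve if and only if
$\theta_k(A,x)>6\delta/k$ for some $k$. In that case, if $\ell_x$ is the
least $A$-degree of a rational curve through $x$, then for every $k$
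\[
 \frac1{\ell_x}\Bigl(1+\frac1k\Bigr)\leq\theta_k(A,x)\leq
 \max\Bigl\{\frac1{\ell_x}+\frac8{k+1},\ \frac{6\delta}k\Bigr\}.
\]
\end{theorem}

The Miyaoka--Mori criterion is a special case: a curve of negative
canonical degree through $x$ forces $k\theta_k(A,x)$ to grow at least like
a positive multiple of $\log k$.

To compare different orders, record a curve $\Gamma\subset X_k$ by the pair
$(H_k\cdot\Gamma,[\pi_{k*}\Gamma])$ in $\mathbb R\oplus N_1(X)_{\mathbb R}$.
Let $\NE_k$ be the closed convex cone generated by these pairs.

\begin{theorem}[Cone theorem]\label{thm:cone}
The cones $\NE_k$ converge to the closed convex cone $\mathcal K$ generated by
\[
 (1,0),\qquad \{0\}\times\NE(X),\qquad
 (-1,[R])\quad\text{for all rational curves }R\subset X.
\]
That is, every point of $\mathcal K$ is a limit of a sequence
$z_k\in\NE_k$, and every accumulation point of such a sequence belongs to
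$\mathcal K$.
\end{theorem}

\subsection{The construction}
After a finite cover, a curve of negative $H_k$-degree is a family of
$k$-jets over a smooth projective curve $C$. The parameter of the jets lies
in a line bundle $M$ of degree $m>0$. Let $a$ be the $A$-degree of the curve
traced by their centers.

Such a family need not lift to the twisted affine cone used
in~\cite{GX26}. We therefore consider all local lifts at once. The lifts
modulo $t^{e+1}$ form a vector bundle of slope $-a-em/2$. Regard a
truncated lift as a polynomial. Its failure to be a lift at the remaining
orders lies in a bundle whose slopes are at most $a-(e+1)m$. For
$e\geq4a/m$, this error vanishes on the maximal destabilizing subbundle. If
also $k\geq\delta e$, the generic jet is the jet of a rational curve in $X$.

We obtain a rational map from a ruled surface to $X$. This map can have base
points on the zero section. Each of them is hidden from the $k$-jet, so it
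contributes at least $k+1$ times its order to the length of the base scheme.
Their numerical effect is thus $O(1/k)$, which gives
Theorems~\ref{thm:criterion} and~\ref{thm:cone}.

The base points also produce the term $\nu/k$. Near the threshold, only
unsplit families of rational curves of least degree matter. On such a
family, a hidden base point forces the sections $t=0$ and $t=\infty$ to
meet to high order. Comparing this contact with the intersection form of the
ruled surface gives the exact value.

\subsection{Related work and applications}
The closest earlier work is~\cite{GX26}. From it we take the passage from
a curve of jets to a line bundle, the use of the degrees of the equations
to make a truncated identity exact, and the comparison of the two sections
of a ruled surface. The jets considered there lie in the cone, and the
resulting map is regular along the zero section. Chen and
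Tseng~\cite{CT26} use weighted jets for rational curves relative to a
divisor. Jovinelly, Lehmann, and Riedl~\cite{JLR25} obtain the optimal
degree bound in the Miyaoka--Mori criterion, and Li, Sun, Wang, and
Zhou~\cite{LSWZ26} prove a K\"ahler version with disc functionals. Our slope
argument is a form of Pad\'e approximation, in the spirit of the
Borel--Dwork rationality criterion and of Bost's slope
method~\cite{Bos01}.

The usual way to count jet differentials is to compute an Euler
characteristic and then control the higher
cohomology~\cite{GG80,Dem11,Cad20}. Since $\Omega_X(2A)$ is globally
generated, a twist of fixed size makes $H_k$ nef. Theorem~\ref{thm:main}(ii)
reduces the twist to order $1/k$, which is smaller than the contribution
$(\log k)K_X/(nk)$ in Demailly's estimate. At this scale the volume can be
computed up to an error that tends to zero. Write $\xi_1,\ldots,\xi_n$ for
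the Chern roots of $T_X$, and let $\widehat\Gamma_X=\prod_i\Gamma(1+\xi_i)$
be the Gamma class, familiar from mirror symmetry~\cite{Lib99,Iri09}.

\begin{theorem}[Volume of jet differentials]\label{thm:volume}
The variety $X$ contains no rational curve if and only if there is a
divisor $L$ such that $H_k+L/(nk)$ is nef for every $k$. In that case any
$L$ with $L-6n\delta A$ nef has this property, and
\[
 (k!)^n\vol\Bigl(H_k+\frac L{nk}\Bigr)
 =\int_X e^{L+(\log k)K_X}\,\widehat\Gamma_X
 +O\Bigl(\frac{(\log k)^n}k\Bigr).
\]
\end{theorem}

These results fall short of two central open problems. They concern
nonnegative twists, so they do not control the base loci that occur in the
Green--Griffiths--Lang conjecture. Nor do they prove that every
Calabi--Yau manifold contains a rational curve. Corollary~\ref{cor:cy}
shows that $k\theta_k(A)$ stays away from zero on such a manifold, whereas
a rational curve exists exactly when this sequence is unbounded.

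Section~\ref{sec:curves} describes curves in $X_k$ and proves the lower
bounds. Section~\ref{sec:realization} realizes jets by rational curves, and
Section~\ref{sec:numerical} deduces the criterion and the cone theorem.
Section~\ref{sec:exact} computes the threshold, and
Section~\ref{sec:volume} treats volumes.

\section{Curves in the weighted jet space}\label{sec:curves}

\subsection{The tautological degree}
Let $J_kX$ be the scheme of maps $\Spec\Bbbk[t]/(t^{k+1})\to X$. Given
\'etale coordinates $z_1,\ldots,z_n$ on an open set $U\subset X$, let
$z_{i,q}$ be the coefficient of $t^q$ in $z_i$. The functions $z_{i,q}$ with
$1\leq q\leq k$ identify $J_kU$ with $U\times\mathbb A^{nk}$. Giving
$z_{i,q}$ weight $q$ defines a graded $\OO_X$-algebra
$\mathcal S_k=\bigoplus_r\mathcal S_{k,r}$, and
\[
 X_k=\Proj_X\mathcal S_k,\qquad H_k=\tfrac1r c_1(\OO_{X_k}(r))
\]
for $r$ sufficiently divisible. The class $H_k$ is relatively ample.

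Let $C$ be a smooth connected projective curve with function field $K$, and
let $\gamma\in(J_kX)(K)$ be a nonconstant jet. It induces morphisms
$\tau:C\to X_k$ and $f=\pi_k\circ\tau:C\to X$. For a closed point $y\in C$,
choose \'etale coordinates near $f(y)$ and put
\[
 w_y=\min_{i,q}\frac{\ord_y z_{i,q}(\gamma)}q .
\]

\begin{lemma}[The degree formula]\label{lem:degree}
The number $w_y$ is independent of the coordinates and is zero for all but
finitely many $y$. Moreover, $\deg\tau^*H_k=-\sum_yw_y$.
\end{lemma}

\begin{proof}
For $r$ sufficiently divisible, $\tau^*\OO_{X_k}(r)$ is the image of the map
$f^*\mathcal S_{k,r}\to K$ given by evaluation at $\gamma$. At $y$, each
monomial of weight $r$ has order at least $rw_y$, and one of the monomials
$z_{i,q}^{r/q}$ has exactly this order. The image is therefore the
fractional ideal $\OO_C(-\sum_y rw_y[y])$.
\end{proof}

For a line bundle $M$ on $C$, let $C_{(k)}(M)$ be the $k$-th infinitesimal
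neighborhood of the zero section in $\Tot(M)$, and let $p$ be its projection
to $C$. Then $p_*\OO_{C_{(k)}(M)}=\bigoplus_{q=0}^kM^{-q}$.

\begin{definition}\label{def:family}
A \emph{positive family of $k$-jets} consists of a smooth connected
projective curve $C$, a line bundle $M$ of degree $m>0$, and a morphism
$\jmath:C_{(k)}(M)\to X$ that is nonconstant on the generic fiber of $p$.
We write $f$ for the restriction of $\jmath$ to the zero section, and put
$a=\deg f^*A$.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $\Gamma\subset X_k$ be an integral curve with $H_k\cdot\Gamma<0$. There
are a finite surjective morphism $\tau:C\to\Gamma$ and a positive family of
$k$-jets over $C$ with $f=\pi_k\circ\tau$ and $m=-\deg\tau^*H_k$.
\end{lemma}

\begin{proof}
We follow~\cite[Lemma~3.1]{GX26}. Represent the generic point of $\Gamma$ by
a jet $\gamma$ over a finite extension $K$ of its function field. After a
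further finite extension, all the $w_y$ are integers. Put
$M=\OO_C(\sum_yw_y[y])$, and regard $t$ as the fiber coordinate given by the
rational section $1$ of $M$. If $\varpi$ is a uniformizer at $y$, then
$\varpi^{w_y}t$ is a regular fiber coordinate near $y$. In this coordinate
the coefficients of $\gamma$ are $\varpi^{-qw_y}z_{i,q}(\gamma)$, which are
regular. So $\gamma$ extends to $C_{(k)}(M)$, and Lemma~\ref{lem:degree}
gives the degree.
\end{proof}

\subsection{Jets along a rational curve}
The lower bounds come from the translations of $\PP^1$ that fix a point of
largest multiplicity.

\begin{lemma}[A test curve]\label{lem:test}
For every rational curve $R\subset X$ and every $k\geq1$, there is a
morphism $\tau:\PP^1\to X_k$ such that $\pi_k\circ\tau$ is the normalization
of $R$ and
\[
 -\deg\tau^*H_k\geq1+\frac{\nu(R)}k .
\]
\end{lemma}

\begin{proof}
Choose the normalization $\varphi:\PP^1\to X$ so that its branch at $\infty$
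has multiplicity $\nu(R)$. Let $y$ be the affine coordinate, and take
$\gamma(t)=\varphi(y+t)$ over $\Bbbk(y)$. This jet is nonconstant, and
$w_y\geq0$ at finite points. Near $\infty$, put $u=1/y$. Each coordinate of
$\varphi$ has the form $c_0+\sum_{r\geq\nu(R)}c_ru^r$, and the translation
replaces $u$ by $u/(1+ut)$. For $q\geq1$, the coefficient of $t^q$ is
therefore divisible by $u^{q+\nu(R)}$. Hence $w_\infty\geq1+\nu(R)/k$, and
Lemma~\ref{lem:degree} applies.
\end{proof}

\section{Rational realization of a positive family}\label{sec:realization}

Fix a positive family of $k$-jets, and let $K=\Bbbk(C)$. A rational frame of
$M$ gives a coordinate $t$ on the generic fiber. Write the tautological
sequence of $\PP^N$ as
\[
 0\longrightarrow\OO(-1)\longrightarrow V\otimes\OO
 \longrightarrow Q\longrightarrow0,\qquad V=\Bbbk^{N+1}.
\]
The slope of a bundle on $C$ is its degree divided by its rank. The bundle
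$f^*Q$ is globally generated of degree $a$, so each of its nonzero
subsheaves has slope at most $a$. Since $T_X\subset Q(1)|_X$, we also have
\begin{equation}\label{eq:line-bound}
 \deg\mathcal N\leq2\deg f^*A
 \quad\text{for every invertible subsheaf }\mathcal N\subset f^*T_X .
\end{equation}
This inequality holds for any morphism $f$ from a smooth projective curve
to $X$.

Let $q\geq1$ be the first order at which the generic jet is nonconstant. The
coefficient of order $q$ is a nonzero map $M^q\to f^*T_X$, so $m\leq2a$.
In particular $a>0$, and the integer
\begin{equation}\label{eq:e}
 e=\lceil4a/m\rceil\qquad\text{satisfies}\qquad 4a\leq em\leq6a .
\end{equation}
For $r\geq0$, let
\[
 \mathcal P_r=V\otimes\bigoplus_{q=0}^rM^{-q}
\]
be the bundle of $V$-valued polynomials of degree at most $r$ on the fibers
of $M$.

\begin{proposition}[Rational realization]\label{prop:realization}
Assume that $k\geq\delta e$. There is a morphism $g:\PP^1_K\to X_K$ whose
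$k$-jet at $t=0$ is the generic jet of $\jmath$. Its $A$-degree $d$ satisfies
$1\leq d\leq e$. Represent $g$ by a vector $P\in V\otimes K[t]$ with coprime
entries, and let $\mathcal L\subset\mathcal P_d$ be the line subbundle
spanned by $P$. Then
\[
 h:=-\deg\mathcal L\leq4a .
\]
\end{proposition}

\begin{proof}
\proofheading{A polynomial lift.}
Filter $p_*\jmath^*Q$ by the order of vanishing along the zero section. The
graded pieces are $f^*Q\otimes M^{-q}$ for $0\leq q\leq k$. Thus every nonzero
subsheaf of $\Fil^{e+1}$ has slope at most $a-(e+1)m$. Restricting a
polynomial to $C_{(k)}(M)$ and projecting to $\jmath^*Q$ defines an
$\OO_C$-linear map
\[
 \psi:\mathcal P_e\longrightarrow p_*\jmath^*Q .
\]
The subbundle $\mathcal U=\psi^{-1}(\Fil^{e+1})$ is the direct image of
$\jmath^*\OO(-1)|_{C_{(e)}(M)}$. It has a filtration with graded pieces
$f^*\OO(-1)\otimes M^{-q}$ for $0\leq q\leq e$, so its slope is $-a-em/2$.
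By \eqref{eq:e},
\begin{equation}\label{eq:gap}
 -a-\frac{em}2>a-(e+1)m .
\end{equation}
Let $\mathcal U_0$ be the maximal destabilizing subbundle of $\mathcal U$. It
is nonzero and semistable, with slope at least $-a-em/2$. Hence
$\psi(\mathcal U_0)=0$.

Let $s(t)$ generate $\jmath^*\OO(-1)$ on the generic fiber. Every element of
$(\mathcal U_0)_K$ is a polynomial vector of degree at most $e$ that is a
multiple of $s(t)$ modulo $t^{k+1}$. Substituting it into an equation of $X$
gives a polynomial of degree at most $\delta e\leq k$ that is divisible by
$t^{k+1}$, and hence is zero. The $2\times2$ minors of any two such vectors
vanish for the same reason, because $2e\leq k$. All elements of
$(\mathcal U_0)_K$ are therefore polynomial multiples of a single vector $P$
with coprime entries. Its degree $d$ is at most $e$, and it defines a morphism
$g:\PP^1_K\to X_K$.

\proofheading{The height.}
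Multiplication of polynomials gives a map
\[
 \mathcal L\otimes\bigoplus_{q=0}^{e-d}M^{-q}\longrightarrow\mathcal P_e .
\]
It is injective on every fiber, so its image is a subbundle. This subbundle
contains $\mathcal U_0$ generically, and hence everywhere. Its maximal slope
is $-h$. We conclude that
\begin{equation}\label{eq:height}
 h\leq a+\frac{em}2\leq4a .
\end{equation}

\proofheading{Agreement through order $k$.}
We have $\psi(\lambda P)=0$ for some nonzero $\lambda\in K[t]$ of degree at
most $e$. The generic fiber of $p_*\jmath^*Q$ is free over $K[t]/(t^{k+1})$, so
\[
 \psi(\mathcal L)\subset\Fil^{k+1-e}\subset\Fil^{e+1}.
\]
Now \eqref{eq:gap} and \eqref{eq:height} force $\psi(\mathcal L)=0$. Thus $P$
is itself a multiple of $s(t)$ modulo $t^{k+1}$. The multiplier is a unit,
since coprimality gives $P(0)\neq0$. So $g$ has the required $k$-jet. This
jet is nonconstant, and therefore $d\geq1$.
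\end{proof}

\section{Numerical decomposition and the cone theorem}\label{sec:numerical}

\subsection{Base points on the zero section}
Keep the hypotheses and notation of Proposition~\ref{prop:realization}. Let
$p:W\to C$ be the ruled surface compactifying $\Tot(M)$. Its zero section
$\Sigma_0$, its section at infinity $\Sigma_\infty$, and its fiber class $F$
satisfy
\[
 \Sigma_0\equiv\Sigma_\infty+mF,\qquad
 \Sigma_0\cdot\Sigma_\infty=0,\qquad \Sigma_\infty^2=-m .
\]
The morphism $g$ defines a rational map $W\dashrightarrow X$. Resolve it by
a composition of point blowups $\beta:S\to W$, and let $\Phi:S\to X$ be the
resulting morphism. Let $G$ be the pushforward by $\Phi$ of a general fiber
of $S\to C$. It is a positive multiple of a rational curve, and $A\cdot G=d$.

\begin{proposition}[Decomposition with a small error]\label{prop:decomposition}
There are effective one-cycles $Z_0$ and $Z_\infty$ on $X$ such that
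\[
 f_*[C]+Z_0\equiv mG+Z_\infty,\qquad A\cdot Z_0\leq\frac{8da}{k+1}.
\]
Every closed point of $f(C)$ lies on a rational curve $R$ such that $G-R$ is
numerically equivalent to an effective cycle.
\end{proposition}

\begin{proof}
The entries of $P$ are sections of
$\mathcal B=p^*\mathcal L^{-1}\otimes\OO_W(d\Sigma_\infty)$. They have no
common vertical component, because $\mathcal L$ is a subbundle. They have no
common horizontal component, because they are coprime and their maximal
degree is $d$. Their base scheme is therefore finite. It lies in the
intersection of two general members of the linear system, so its length is at
most
\[
 \mathcal B^2=2dh-d^2m\leq8da .
\]
On $C_{(k)}(M)$, the vector $P$ gives a map of line bundles
$p^*\mathcal L\to\jmath^*\OO(-1)$. Its zero scheme is the intersection of the
base scheme with $C_{(k)}(M)$. On the zero section this map is nonzero and has
$h-a$ zeros. Filtering by powers of the ideal of the zero section shows that
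its full zero scheme has length $(k+1)(h-a)$. Thus
\begin{equation}\label{eq:base-bound}
 0\leq h-a\leq\frac{8da}{k+1}.
\end{equation}

Write $\beta^*\Sigma_0=\widetilde\Sigma_0+E$, where $\widetilde\Sigma_0$ is
the strict transform and $E$ is effective. Put $Z_0=\Phi_*E$ and
$Z_\infty=\Phi_*\beta^*\Sigma_\infty$. Since
$\Phi_*\widetilde\Sigma_0=f_*[C]$, the relation between the two sections gives
the asserted equivalence. The classes $\Phi^*A$ and $\beta^*\mathcal B$ differ
by an exceptional divisor, so
\[
 a+A\cdot Z_0=\Phi^*A\cdot\beta^*\Sigma_0=\mathcal B\cdot\Sigma_0=h .
\]
The bound on $A\cdot Z_0$ now follows from \eqref{eq:base-bound}.

Finally, the fiber of $S$ over $y\in C$ is connected, has rational components,
and has positive $\Phi^*A$-degree. Its image is a connected union of rational
curves that contains $f(y)$. Its pushforward is numerically equivalent to $G$,
so any component of the image through $f(y)$ can serve as $R$.
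\end{proof}

Let $D$ be an ample real divisor. Choose $\rho_1,\rho_2>0$ such that
$D-\rho_1A$ and $\rho_2A-D$ are nef, and put $\kappa=8\rho_2/\rho_1^2$. For
$D=A$ we take $\rho_1=\rho_2=1$, so that $\kappa=8$.

\begin{corollary}\label{cor:bound}
Consider a positive family of $k$-jets, and put $d_0=D\cdot f_*[C]$. If
$m/d_0>6\delta/(\rho_1k)$, then Propositions~\ref{prop:realization}
and~\ref{prop:decomposition} apply, and
\begin{equation}\label{eq:slope-bound}
 \frac m{d_0}\leq\frac1{D\cdot G}+\frac\kappa{k+1}.
\end{equation}
\end{corollary}

\begin{proof}
Since $\rho_1a\leq d_0$, the hypothesis and \eqref{eq:e} give
$\delta e\leq6\delta a/m<k$. Intersecting the decomposition with $D$ yields
\[
 m\,(D\cdot G)\leq d_0+\frac{8\rho_2da}{k+1}.
\]
Insert $d\leq(D\cdot G)/\rho_1$ and $a\leq d_0/\rho_1$, and divide by
$d_0\,(D\cdot G)$.
\end{proof}

\subsection{The criterion and the limit cone}

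\begin{proof}[Proof of Theorem~\ref{thm:criterion} and of Theorem~\ref{thm:main}\textup{(ii)}]
Let $\Gamma$ be a curve in the definition of $\theta_k(A,x)$ with
$-H_k\cdot\Gamma>(6\delta/k)\,A\cdot\Gamma$. Apply Lemma~\ref{lem:lift} and
Corollary~\ref{cor:bound} with $D=A$. By Proposition~\ref{prop:decomposition},
the point $x$ lies on a rational curve and $A\cdot G\geq\ell_x$. Then
\eqref{eq:slope-bound} gives the upper bound for $\theta_k(A,x)$.
Conversely, if $x$ lies on a rational curve, Lemma~\ref{lem:test} gives the
lower bound, which exceeds $6\delta/k$ for large $k$.

If $X$ has no rational curve, it follows that $H_k+(6\delta/k)A$ has
nonnegative degree on every curve not contracted by $\pi_k$. It has positive
degree on the contracted curves, so it is nef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $k\geq2$. A curve in a fiber of $\pi_k$ shows that $(1,0)\in\NE_k$. Adding
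a nonnegative multiple of this class to the curve of Lemma~\ref{lem:test}
gives $(-1,[R])\in\NE_k$. Now let $f:C\to X$ be the normalization of any
integral curve, and choose a line subbundle $\mathcal N\subset f^*T_X$. A
nonzero rational section $v$ of $\mathcal N$ defines the jet $f+vt^k$. By
Lemma~\ref{lem:degree}, its class is $(-\deg\mathcal N/k,f_*[C])$, which tends
to $(0,f_*[C])$. The limits of sequences $z_k\in\NE_k$ form a closed convex
cone, and we have shown that it contains $\mathcal K$.

The dual cone $\mathcal K^\vee$ consists of the pairs $(s,D)$ such that
$s\geq0$, the class $D$ is nef, and $D\cdot R\geq s$ for all rational curves
$R$. Its interior is nonempty, since it contains $(\frac12,A)$. If $(s,D)$ is
an interior point, then $s>0$, the class $D$ is ample, and for some $s'>s$ all
rational curves satisfy $D\cdot R\geq s'$. Lemma~\ref{lem:lift} and
Corollary~\ref{cor:bound} give
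\[
 \theta_k(D)\leq\max\Bigl\{\frac1{s'}+\frac\kappa{k+1},\
 \frac{6\delta}{\rho_1k}\Bigr\}<\frac1s
\]
for large $k$, so $sH_k+D$ is nef. Any accumulation point of a sequence
$z_k\in\NE_k$ thus pairs nonnegatively with the interior of
$\mathcal K^\vee$, and belongs to $\mathcal K$.
\end{proof}

\section{The exact threshold}\label{sec:exact}

Assume that $X$ contains a rational curve, and fix $D$, $\ell$, and $\nu$ as
in Theorem~\ref{thm:main}(i). Effective one-cycles of bounded $D$-degree have
only finitely many numerical classes. So the minimum $\ell$ exists, and there
is $\ell'>\ell$ such that no effective one-cycle has $D$-degree strictly
between $\ell$ and $\ell'$. The multiplicity of a curve at a point is at most
its $A$-degree, so $\nu\leq\ell/\rho_1$. Choose $k$ such that
\begin{equation}\label{eq:choose-order}
 \begin{gathered}
 \frac{6\delta}{\rho_1k}\leq\frac1\ell,\qquad
 \frac1{\ell'}+\frac\kappa{k+1}\leq\frac1\ell,\\
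 k\geq\nu^2+\nu,\qquad
 \frac{2\ell\nu^2}{\rho_1k(k-\nu+1)}\leq1-\frac\nu k .
 \end{gathered}
\end{equation}
These conditions hold for all large $k$. For $D=A$ we may take $\ell'=\ell+1$,
and they follow from $k\geq\max\{6\delta\ell,\,8\ell(\ell+1)\}$.

For the rest of this section, fix a positive family of $k$-jets with
$m/d_0>1/\ell$, where $d_0=D\cdot f_*[C]$. Corollary~\ref{cor:bound} and the
first line of \eqref{eq:choose-order} show that $D\cdot G=\ell$.

\subsection{The unsplit family}

\begin{lemma}\label{lem:unsplit}
The morphism $\Phi$ factors through a birational morphism $S\to S'$ over $C$,
where $S'=\Pline(\mathcal E)$ is the bundle of lines in a vector bundle of
rank two. The induced morphism $\Phi':S'\to X$ restricts on every fiber to the
normalization of a rational curve of $D$-degree $\ell$.
\end{lemma}

\begin{proof}
Each fiber of $S\to C$ has $\Phi^*D$-degree $\ell$. By the minimality of
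$\ell$, exactly one of its components is not contracted by $\Phi$. That
component has multiplicity one and maps birationally onto its image.

In a reducible fiber all components have negative self-intersection, and only
the $(-1)$-curves have negative canonical degree. The whole fiber has canonical
degree $-2$. So it contains a $(-1)$-curve other than the distinguished
component. This curve is contracted by $\Phi$, and $\Phi$ descends when we blow
it down. Repeating the step produces $S'$.
\end{proof}

The birational map $W\dashrightarrow S'$ has the form $t\mapsto[p_0+p_1t]$. Here
\[
 (p_0,p_1):\mathcal L'\longrightarrow
 \mathcal E\oplus(\mathcal E\otimes M^{-1})
\]
is the inclusion of a line subbundle. In particular, $p_0$ and $p_1$ have no
common zero. Let $\sigma_0$ and $\sigma_\infty$ be the distinct sections of $S'$
spanned by $p_0$ and $p_1$. Put
\[
 b_y=\ord_yp_0,\qquad b=\sum_yb_y,\qquad b'=\sum_y\ord_yp_1 .
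\]
The two sections correspond to line subbundles of $\mathcal E$ of degrees
$\deg\mathcal L'+b$ and $\deg\mathcal L'+m+b'$. Writing $F$ also for the fiber
class of $S'$, we obtain
\begin{equation}\label{eq:sections}
 \sigma_0\equiv\sigma_\infty+(m+b'-b)F .
\end{equation}

The restriction of $\Phi'$ to $\sigma_0$ is $f$. Let $f_\infty:C\to X$ be its
restriction to $\sigma_\infty$, and put $d_\infty=\deg f_\infty^*D\geq0$.
Let $\eta$ be the numerical class on $S'$ with $\eta^2=0$ and $\eta\cdot F=1$.
Then $\Phi'^*D\equiv\ell\eta+cF$, and $c\geq0$ because this class is nef. A
section of $\Phi'^*D$-degree $d_*$ has class $\eta+\ell^{-1}(d_*-c)F$. Together
with \eqref{eq:sections}, this gives
\begin{equation}\label{eq:intersections}
 \begin{gathered}
 \ell m\leq d_0-d_\infty+\ell b,\\
 \ell\,(\sigma_0\cdot\sigma_\infty)=d_0+d_\infty-2c,\qquad
 \ell\,\sigma_\infty^2=2(d_\infty-c).
 \end{gathered}
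\end{equation}
It remains to bound $b$.

Let $\nu_0\leq\nu$ be the multiplicity of the branch of $\Phi'$ at
$\sigma_\infty$ on a general fiber. The coefficient of order $\nu_0$ in the
fiber direction is a nonzero map
\[
 N_{\sigma_\infty/S'}^{\otimes\nu_0}\longrightarrow f_\infty^*T_X .
\]
Let $\iota_y$ be its order of vanishing at $y$, and put $I=\sum_y\iota_y$. Apply
\eqref{eq:line-bound} to the saturation of its image. With
\eqref{eq:intersections}, we find
\begin{equation}\label{eq:jumps}
 I\leq2\deg f_\infty^*A-\nu_0\,\sigma_\infty^2
 \leq\frac{2d_\infty}{\rho_1}+\frac{2\nu c}\ell .
\end{equation}

\subsection{Contact of the two sections}

\begin{lemma}[The local estimate]\label{lem:local}
Suppose that $b_y>0$, and let $i_y$ be the intersection multiplicity of
$\sigma_0$ and $\sigma_\infty$ over $y$. Then:
\begin{enumerate}
\item[(i)] $(k-\nu+1)b_y\leq\nu i_y$.
\item[(ii)] If $i_y>\iota_y$, then $kb_y\leq\nu i_y$.
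\end{enumerate}
\end{lemma}

\begin{proof}
\proofheading{Local coordinates.}
Trivialize $M$ and $\mathcal L'$ near $y$, and let $\varpi$ be a uniformizer.
Since $p_0$ vanishes at $y$, the vector $p_1$ is part of a local frame $(p_1,v)$
of $\mathcal E$. Write
\[
 p_0=\varpi^{b_y}(\alpha_1p_1+\alpha_2v),
\]
where at least one of $\alpha_1,\alpha_2$ is a unit, and substitute
$t=\varpi^{b_y}s$. The map $g$ becomes
\[
 s\longmapsto\Phi'\bigl([(\alpha_1+s)p_1+\alpha_2v]\bigr).
\]
Choose \'etale coordinates on $X$ near $f(y)$. The $k$-jet of $g$ in the
parameter $t$ is $\jmath$, which is regular at $y$. Hence, for $1\leq q\leq k$,
the coefficient of $s^q$ in each coordinate has order at least $qb_y$.

If $\alpha_2$ were a unit, then $s$ would parametrize the fiber of $S'$ over $y$.
The restriction of $\Phi'$ to this fiber would be constant modulo $s^{k+1}$.
This is impossible, since all its branches have multiplicity at most
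$\nu\leq k$. So $\alpha_1$ is a unit, and $\varepsilon=\alpha_2/\alpha_1$ has
order $i_y>0$.

Let $u$ be the fiber coordinate given by $[p_1+uv]$, so that $\sigma_\infty$ is
defined by $u=0$. After multiplying $s$ by a unit, our parametrization reads
$u=\varepsilon/(1+s)$. Expand a coordinate of $\Phi'$ as $\sum_{r\geq0}c_ru^r$,
with $c_r\in\widehat\OO_{C,y}$. The substitution converges $\varpi$-adically,
and the preceding bound becomes
\begin{equation}\label{eq:coefficients}
 \ord_y\Biggl(\sum_{r\geq1}\binom{q+r-1}{r-1}c_r\varepsilon^r\Biggr)\geq qb_y
 \qquad(1\leq q\leq k).
\end{equation}

\proofheading{The general case.}
The branch over $y$ has multiplicity at most $\nu$. We can therefore choose the
coordinate so that $c_r$ is a unit for some $1\leq r\leq\nu$. Then
\[
 o=\min_{r\geq1}\ord_y(c_r\varepsilon^r)\leq\nu i_y,
\]
and the minimum is attained only by indices $r\leq\nu$. The binomial coefficient
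in \eqref{eq:coefficients} is a polynomial in $q$ of degree $r-1$. So the
coefficient of $\varpi^o$ in the sum is a nonzero polynomial in $q$ of degree at
most $\nu-1$. In characteristic zero, it is nonzero at one of the integers
$k-\nu+1,\ldots,k$. For this integer, \eqref{eq:coefficients} gives (i).

\proofheading{The case of high contact.}
For every coordinate we have $c_r=0$ when $1\leq r<\nu_0$. Choose one with
$\ord_yc_{\nu_0}=\iota_y$. If $\iota_y<i_y$, then the term $r=\nu_0$ has
strictly smaller order than all the others. Taking $q=k$ in
\eqref{eq:coefficients} gives
\[
 kb_y\leq\iota_y+\nu_0i_y .
\]
If $\iota_y=0$, the right side is at most $\nu i_y$. If $\iota_y>0$, the branch
over $y$ has multiplicity greater than $\nu_0$. Then $\nu_0+1\leq\nu$, and the
right side is less than $(\nu_0+1)i_y\leq\nu i_y$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
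Lemma~\ref{lem:test} gives $\theta_k(D)\geq(1+\nu/k)/\ell$. By
Lemma~\ref{lem:lift}, the reverse inequality follows once we show that
$\ell m\leq(1+\nu/k)d_0$ for the family fixed above.

Let $y$ be a point with $b_y>0$. If $i_y\leq\iota_y$, then
Lemma~\ref{lem:local}(i), applied twice, gives
\[
 kb_y\leq\nu i_y+(\nu-1)b_y\leq\nu i_y+\frac{\nu^2\iota_y}{k-\nu+1}.
\]
If $i_y>\iota_y$, the same final bound follows from Lemma~\ref{lem:local}(ii).
Summing over $y$, we obtain
\[
 kb\leq\nu\,(\sigma_0\cdot\sigma_\infty)+\frac{\nu^2I}{k-\nu+1}.
\]
Combine this with \eqref{eq:intersections} and \eqref{eq:jumps}. The result is
\[
 \begin{aligned}
 \ell m\leq{}&\Bigl(1+\frac\nu k\Bigr)d_0
 -\Bigl(1-\frac\nu k-\frac{2\ell\nu^2}{\rho_1k(k-\nu+1)}\Bigr)d_\infty\\
 &-\frac{2\nu}k\Bigl(1-\frac{\nu^2}{k-\nu+1}\Bigr)c .
 \end{aligned}
\]
Both $d_\infty$ and $c$ are nonnegative. By the second line of
\eqref{eq:choose-order}, the last two terms are nonpositive, and the proof is
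complete.
\end{proof}

\section{Volumes and the Gamma class}\label{sec:volume}

Define classes $s_i^{(k)}$ of codimension $i$ on $X$ by
\[
 \sum_{i\geq0}s_i^{(k)}
 =\prod_{q=1}^k\prod_{j=1}^n\Bigl(1+\frac{\xi_j}q\Bigr)^{-1}.
\]
We use the following known intersection formula; see~\cite{Cad20}. For a
subvariety $Y\subset X$ of dimension $r$ and a real divisor $D$,
\begin{equation}\label{eq:segre}
 (k!)^n(H_k+D)^{nk-1+r}\cdot[\pi_k^{-1}Y]
 =\sum_{i=0}^r\binom{nk-1+r}{r-i}D^{r-i}\cdot s_i^{(k)}\cdot[Y].
\end{equation}
It can also be obtained by the argument of~\cite[Lemma~2.3 and
Proposition~2.4]{GX26}. Deforming the transition maps to their linear parts
replaces $X_k$ by the weighted projectivization of $T_X^{\oplus k}$, and preserves
the intersection numbers. On this model the splitting principle gives the relation
$\prod_{q,j}(H_k+\xi_j/q)=0$. Together with the fiber degree $(k!)^{-n}$, it
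determines the pushforwards recursively:
$\pi_{k*}H_k^{nk-1+i}=(k!)^{-n}s_i^{(k)}$.

For a curve $Y$ and $D=\theta A$, the right side of \eqref{eq:segre} is
\[
 nk\theta\,(A\cdot Y)+(K_X\cdot Y)\sum_{q=1}^k\frac1q .
\]
If it is negative, then $H_k+\theta A$ is not nef on $\pi_k^{-1}Y$. A curve of
negative degree there must map onto $Y$. Hence, for $x\in Y$,
\[
 k\theta_k(A,x)\geq\frac{-K_X\cdot Y}{n\,(A\cdot Y)}\sum_{q=1}^k\frac1q .
\]
This is the harmonic estimate of~\cite{GX26}. It shows that
Theorem~\ref{thm:criterion} contains the Miyaoka--Mori criterion.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Suppose that $R\subset X$ is a rational curve. For any $L$, the class
$H_k+L/(nk)$ has negative degree on the curve of Lemma~\ref{lem:test} as soon as
$nk\geq L\cdot R$. If $X$ has no rational curve and $L-6n\delta A$ is nef, then
$H_k+L/(nk)$ is nef by Theorem~\ref{thm:main}(ii).

The volume of a nef class is its top self-intersection~\cite[\S2.2.C]{Laz04}, so
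\eqref{eq:segre} applies with $Y=X$. Euler's product for the Gamma function gives,
coefficientwise in $\xi$,
\[
 \prod_{q=1}^k\Bigl(1+\frac\xi q\Bigr)^{-1}
 =e^{-\xi\log k}\,\Gamma(1+\xi)\bigl(1+O(1/k)\bigr).
\]
Therefore $\sum_is_i^{(k)}=e^{(\log k)K_X}\widehat\Gamma_X\,(1+O(1/k))$. Moreover,
\[
 \binom{nk-1+n}{n-i}(nk)^{-(n-i)}=\frac1{(n-i)!}+O(1/k).
\]
Substituting both expansions into \eqref{eq:segre} proves the formula.
\end{proof}

When $K_X$ is numerically trivial, the harmonic term disappears and the next
term involves the second Chern class.

\begin{corollary}[Trivial canonical class]\label{cor:cy}
Let $X$ be a complex projective manifold of dimension $n\geq2$ with
$K_X\equiv0$. If $X$ is an \'etale quotient of an abelian variety, then
$\theta_k(A)=0$ for every $k$. Otherwise
\[
 \liminf_{k\to\infty}k\theta_k(A)\geq
 \frac\pi n\sqrt{\frac{c_2(X)\cdot A^{n-2}}{3A^n}}>0 .
\]
The sequence $k\theta_k(A)$ is unbounded if and only if $X$ contains a rational
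curve.
\end{corollary}

\begin{proof}
The jet space of an abelian variety is a product, and $H_k$ is pulled back from
an ample class on the weighted projective factor. Jet spaces commute with \'etale
base change, and nefness descends under finite surjective morphisms. This proves
the first assertion.

In the other case, Yau's theorem gives $c_2(X)\cdot A^{n-2}>0$~\cite{Yau77}. Apply
\eqref{eq:segre} to a smooth surface $Y$ cut out by $n-2$ hyperplanes and to the nef
class $H_k+\theta_k(A)A$. Numerically we have $s_1^{(k)}=0$ and
$s_2^{(k)}=-c_2(X)\sum_{q\leq k}q^{-2}$. Hence
\[
 \binom{nk+1}2\theta_k(A)^2A^n\geq
 \bigl(c_2(X)\cdot A^{n-2}\bigr)\sum_{q=1}^k\frac1{q^2}.
\]
Letting $k\to\infty$ gives the lower bound. The last assertion follows from
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
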